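\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Classification of unitary crossing invariant correlation functions at $c=1$
from isomonodromic $\tau$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the $c=1$ Virasoro crossing equation for four identical fields of weights
$(h,\bar h)$, where $16h$ and $16\bar h$ are not perfect squares. The only assumptions on
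the spectrum are positivity and integer spins. Every solution is an average of products of
two Painlev\'e VI tau functions against a braid invariant distribution, and we classify the
distributions that occur. The solution is a multiple of the Runkel-Watts correlator plus a
finite sum attached to finite braid orbits. For a scalar field of generic dimension only the
Runkel-Watts theory and the free boson remain. The same holds for all mixed correlators of
scalar fields with algebraically independent dimensions.
\end{abstract}

\section{Introduction}

Unitary conformal field theories with central charge $c<1$ are classified. For $c>1$ the
four-point crossing equation is mostly studied numerically. It appears to single out
Liouville theory when only scalars are exchanged \cite{CKLY}, and it excludes wide ranges of
dimensions just above $c=1$ \cite{Nak,KPV}. At $c=1$, Eberhardt and Levine \cite{EL}
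recently showed that the list of compact theories in \cite{Gin} is complete; see also
\cite{GR} for the rational case. Their proof starts from the torus partition function, and it
uses the discreteness of the spectrum and the integrality of the multiplicities. It does not
cover continuous spectra, such as that of the Runkel-Watts theory \cite{RW}. Nor does it
solve the four-point crossing equation, whose unknowns are arbitrary non-negative numbers.

A general way to construct solutions of that equation was found by Gavrylenko and
Santachiara \cite{GS}. It rests on the relation between $c=1$ blocks and the tau function of
Painlev\'e VI \cite{GIL}. Their main theorem says that the average of a holomorphic times an
antiholomorphic tau function is single-valued and crossing invariant, provided that the
averaging distribution on the moduli space of flat connections is invariant under the braid
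group. They asked whether all solutions arise in this way, how the invariant distributions
can be classified, and how external fields with spin can be included. Later work proved
crossing symmetry for other rational values of $c$ \cite{RT} and classified the invariant
\emph{probability measures} on the moduli space \cite{CDM}. To our knowledge the three
questions have remained open.

In this paper we answer them for unitary solutions with four identical fields, of any spin,
whose weights are not of the form $k^2/16$. Every such solution comes from an invariant
distribution, which in general lives on the product of two moduli spaces
(Theorem~\ref{thm:converse}). All these distributions are determined in
Theorem~\ref{thm:main}. For a real scalar field of generic weight $h$, every unitary solution
is
\begin{equation}\label{eq:intro}
\alpha F^{RW}+\beta\left(|t(1-t)|^{-4h}+\Big|\frac t{1-t}\Big|^{4h}
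+\Big|\frac{1-t}t\Big|^{4h}\right),\qquad \alpha,\beta\ge0,
\end{equation}
where $F^{RW}$ is the Runkel-Watts correlator and the bracket is the free boson correlator.
We do not assume a discrete spectrum, a vacuum, a gap, a bound on the spin, or modular
invariance. Theorem~\ref{thm:mixed} treats all mixed correlators of scalars with generic
dimensions, and shows that there the construction of \cite{GS} is exhaustive. The
restriction on the weights cannot simply be dropped: the classification fails at $h=1/16$.

The distributions in question are not known in advance to be measures, so \cite{CDM} does not
apply to them. We use instead the dynamics near a fixed point of the pure braid group.
Iterated commutators come very close to the identity there. This idea is due to Ghys
\cite{Ghys}, and was applied to Painlev\'e VI by Rebelo and Roeder \cite{RR}. We combine it
with a doubling inequality to force an invariant distribution to vanish on an open set. The
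global arguments with Dehn twists follow the method of \cite{Gol,PX,CL}.

\section{Virasoro blocks and isomonodromic $\tau$ functions}\label{sec:blocks}

\subsection{The crossing equation}

We write the external weight as $h=\theta^2$ with $\theta>0$, and assume throughout that
\begin{equation}\label{eq:a}
4\theta\notin\Z,\qquad\text{so that}\qquad a:=\dist(2\theta,\Z)\in(0,\tfrac12).
\end{equation}
A bar marks the antiholomorphic sector, whose weight $\bar\theta^2$ satisfies the same
assumption. Complex conjugation is denoted by a star.

Let $V_\lambda$, $\lambda\ge0$, be the irreducible unitary $c=1$ module of weight
$\lambda^2$. The projection on $V_\lambda$ of the product of two fields is described by
vectors $\psi_m$ of level $m$, where $\psi_0$ is the unit highest weight vector and
\begin{equation}\label{eq:ward}
L_j\psi_m=\big(\lambda^2+m-j+(j-1)\theta^2\big)\psi_{m-j},\qquad 1\le j\le m .
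\end{equation}
For $\lambda\in\frac12+\Z$ the null vector does not decouple, and these values are left out.
Otherwise \eqref{eq:ward} has a unique solution, and the conformal block is
\begin{equation}
B_\lambda(t)=t^{\lambda^2-2\theta^2}\sum_{m\ge0}\|\psi_m\|^2t^m .
\end{equation}
A \emph{unitary solution} is a function
\begin{equation}\label{eq:F}
F(t,\bar t)=\int B_\lambda(t)\bar B_{\bar\lambda}(\bar t)\,d\rho(\lambda,\bar\lambda),
\qquad F(t,\bar t)=F(1-t,1-\bar t),
\end{equation}
finite for independent $t,\bar t\in(0,1)$, where $\rho$ is a positive measure carried by
$\{\lambda^2-\bar\lambda^2\in\Z\}$. A real field exchanges only even spins, but we do not
require this.

\subsection{The $\tau$ function}

Let $G$ be the Barnes function. The function $g(x)=G(1+x)G(1-x)$ is even and entire, and its
zeros are the non-zero integers $n$, with order $|n|$. Put
\begin{equation}\label{eq:tau}
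\Phi(\lambda)=\frac{g(\lambda+2\theta)g(\lambda-2\theta)g(\lambda)^2}{g(2\lambda)},\qquad
\tau(\sigma,\eta;t)=\sum_{n\in\Z}e^{2\pi in\eta}\,\Phi(\sigma+n)B_{\sigma+n}(t).
\end{equation}
Here the block is continued to complex $\lambda$ as an even function, and at $\sigma=0$ the
series means its limit. By \cite{GIL,ILTe,BS,GL}, this is the general tau function of
Painlev\'e VI with four equal exponents. Up to a factor independent of $t$, it is the
function $\tau_{0t}$ of \cite{GS} with $\sigma_{0t}=\sigma$ and
$s_{0t}=-e^{2\pi i\eta}\sin\pi(2\theta+\sigma)/\sin\pi(2\theta-\sigma)$.

We need its Fredholm representation \cite[Theorems A and B]{GL}. Let $H_\sigma(z)$ be the
matrix
\[
H_{\pm\pm}={}_2F_1(2\theta\pm\sigma,\pm\sigma;\pm2\sigma;z),\quad
H_{\pm\mp}=-\frac{(2\theta\pm\sigma)z}{2(1\pm2\sigma)}\,
{}_2F_1(1+2\theta\pm\sigma,1\pm\sigma;2\pm2\sigma;z).
\]
Let $\tilde H(z)$ be $H_{-\sigma}(t/z)$ with its $(\pm\mp)$ entry multiplied by
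$\zeta^{\mp1}$. On a circle $|t|<|z|<1$, with measure $dz'/2\pi i$, consider the kernels
\[
\mathsf a(z,z')=\frac{H(z)H(z')^{-1}-1}{z-z'},\qquad
\mathsf d(z,z')=\frac{1-\tilde H(z)\tilde H(z')^{-1}}{z-z'} .
\]
Then
\begin{equation}\label{eq:fred}
\tau=\frac{\Phi(\sigma)\,t^{\sigma^2}}{(t(1-t))^{2\theta^2}}\det(1-\mathsf{ad}),\qquad
\zeta=-\frac{4(1+2\sigma)^2\Phi(\sigma+1)}{(2\theta+\sigma)^2\Phi(\sigma)}\,
e^{2\pi i\eta}t^{2\sigma},
\end{equation}
where the value of $\zeta$ is read from the term of relative order $t^{1+2\sigma}$.

The determinant is holomorphic for $|\operatorname{Re}\sigma|<\frac12$, $\zeta\ne0$, $|t|<1$,
including at $\sigma=0$, and \eqref{eq:tau} is its expansion in $\zeta$ and $t$. Hence the
double series over $n$ and the level converges normally for
$|\operatorname{Re}\sigma|<\frac12$, $\sigma\ne\pm a$, $\eta\in\C$, and $t$ in the universal
cover of the punctured unit disc.

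\subsection{Degenerate blocks}

The limit of $B_\lambda$ at an integer is not the block of the irreducible module. The
irreducible blocks are recovered with Legendre polynomials $\mathsf P_k$.

\begin{lemma}\label{lem:legendre}
There are real numbers $x_k\neq0$ such that
\begin{equation}\label{eq:legendre}
\tau(0,\eta;t)=\Phi(0)\sum_{k\ge0}x_k^2\,\mathsf P_k(\cos2\pi\eta)B_k(t).
\end{equation}
In particular $\tau(0,0;t)=\Phi(0)(t(1-t))^{-2\theta^2}$ and
$\tau(0,\frac12;t)=\Phi(0)\big((1-t)/t\big)^{2\theta^2}$.
\end{lemma}

\begin{proof}
Since $\Phi(1)=\theta^2\Phi(0)$, at $\sigma=0$ we have $\zeta=-e^{2\pi i\eta}$. Moreover
\[
H=1+\big((1-z)^{-2\theta}-1\big)\Pi,\qquad
\tilde H=1+\big((1-t/z)^{-2\theta}-1\big)\tilde\Pi,
\]
with rank one projections satisfying $\tr\Pi\tilde\Pi=\sin^2\pi\eta$. Let $s_\nu[x]$ be the
Schur function with all power sums equal to $x$, and let $d(\nu)$ be the number of diagonal
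boxes of $\nu$. The two kernels are now generating functions of hook Schur functions, and
Giambelli's formula \cite[I.3]{Mac} gives
\[
\det(1-\mathsf{ad})=\sum_\nu(\sin^2\pi\eta)^{d(\nu)}s_\nu[2\theta]\,s_\nu[-2\theta]\,t^{|\nu|}.
\]
The values at $\eta=0$ and $\eta=\frac12$ follow, the second by the Cauchy identity.

Take two complex free fermions with currents $J^1,J^2$. Let $|\nu\rangle$ be the neutral
Schur basis of the first one, the second being in its vacuum. This state has $d(\nu)$
particles and $d(\nu)$ holes. So a rotation $R\in SU(2)$ of the two fermions has
$\langle\nu|R|\nu'\rangle=\delta_{\nu\nu'}|R_{11}|^{2d(\nu)}$. The determinant is therefore
$\langle\Psi_-(1),R\Psi_+(t)\rangle$, where $|R_{11}|^2=\sin^2\pi\eta$ and
$\Psi_\pm(t)=\exp(\pm2\theta\sum_{m>0}J^1_{-m}t^m/m)|0\rangle$.

The current $J^1+J^2$ commutes with $R$ and contributes a factor $(1-t)^{2\theta^2}$. The Weyl
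reflection changes the sign of $J^1-J^2$. Thus
\[
\tau(0,\eta;t)=\Phi(0)\,t^{-2\theta^2}\langle\psi(1),R'\psi(t)\rangle,\qquad
\psi(t)=\exp\Big(\theta\sum_{m>0}(J^1-J^2)_{-m}\frac{t^m}m\Big)|0\rangle,
\]
with $|R'_{11}|^2=\cos^2\pi\eta$. The vector $\psi(t)$ has weight zero in the level one
$\widehat{su}(2)$ vacuum module $\bigoplus_{k\ge0}\C^{2k+1}\otimes V_k$. It is created by two
vertex operators of weight $\theta^2$, so its component in $V_k$ is $x_k$ times the solution
of \eqref{eq:ward}. The weight zero matrix element of $R'$ in $\C^{2k+1}$ is
$\mathsf P_k(\cos2\pi\eta)$, which gives \eqref{eq:legendre}. The coefficient of
$e^{2\pi ik\eta}t^{k^2-2\theta^2}$ is $\Phi(k)\ne0$ on the left, and on the right it comes
from the $k$-th term alone. Hence $x_k\ne0$.
\end{proof}

\section{Known solutions at $c=1$}\label{sec:known}

\paragraph{The Runkel-Watts theory.} For $\theta=\bar\theta$, let $\rho^{RW}$ be the measure
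$\Phi(\lambda)^2d\lambda$ on the set $\lambda=\bar\lambda$, $\dist(\lambda,\Z)<a$. It defines
the correlator $F^{RW}$ of \cite{RW}, whose crossing symmetry is proved in \cite{GS}.

\paragraph{The free boson.} The cosine of a free field gives the bracket in
\eqref{eq:intro}. Two vertex operators and their conjugates, in alternating order, give
$|t(1-t)|^{-4h}$. The second solution also exchanges odd spins.

\paragraph{The Ashkin-Teller model.} At $h=\bar h=1/16$, a value excluded by \eqref{eq:a},
there is a one-parameter family of unitary solutions \cite{Zam}. Their spectrum contains the
pairs $(\lambda,\bar\lambda)=(|\frac n{2N}+mN|,|\frac n{2N}-mN|)$. For irrational $N$ the
pairs with $\lambda\neq\bar\lambda$ fall into infinitely many classes modulo integers.
Theorem~\ref{thm:main} forbids this under the assumption \eqref{eq:a}.

\section{Moduli space of unitary flat connections}\label{sec:moduli}

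\subsection{Coordinates and braid group action}

Consider the smooth sphere
\begin{equation}
\Sigma=\{(u,v,w)\in(-1,1)^2\times\R:\ (1-u^2)(1-v^2)-w^2=\cos^2\pi a\}.
\end{equation}
It has coordinates $|\sigma|\le a$ and $\eta\in\R/2\Z$, given by
\begin{equation}\label{eq:coord}
u=\sin\pi\sigma,\quad v=A\sin\pi\eta,\quad w=r\cos\pi\eta,\qquad
r=\sqrt{\cos^2\pi\sigma-\cos^2\pi a},\quad A=\frac r{\cos\pi\sigma}.
\end{equation}
Near the two \emph{poles} $\sigma=\pm a$, an analytic coordinate is $z=re^{\pi i\eta}$. A
\emph{circle} will mean a level set of $\sigma$ other than a pole.

Let $\mc K$ be the group of even sign changes of $(u,v,w)$. It is generated by
$\eta\mapsto\eta+1$ and $(\sigma,\eta)\mapsto(-\sigma,-\eta)$. It acts freely except at the
six \emph{cone points}, where two of $u,v,w$ vanish. The quotient $\Sigma/\mc K$ is the moduli
space of $SU(2)$ connections. Indeed, the trace functions of \cite[Section 4]{GS} become
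$p_{0t}=2-4u^2$, $p_{1t}=2-4v^2$ and $p_{01}=2-4(w+uv)^2$.

The rotation of $t$ around $0$ and the map $t\mapsto1-t$ act by
\begin{equation}\label{eq:TS}
\begin{gathered}
T(\sigma,\eta)=(\sigma,\eta+2\sigma),\qquad S(u,v,w)=(v,u,-w),\\
T(u,v,w)=\big(u,\ (1-2u^2)v+2uw,\ (1-2u^2)w-2u(1-u^2)v\big).
\end{gathered}
\end{equation}
Both maps normalize $\mc K$ and preserve the area $d\sigma\,d\eta$. We write $\Gamma$ for the
group of words in $T$ and $S$, and put $T'=STS$ and $\sigma'=\sigma\circ S$. On
$\Sigma\times\bar\Sigma$ the group $\Gamma$ acts diagonally.

\subsection{The $\tau$ function as a section}\label{sec:sections}

Let $n_0$ be the integer with $a+n_0=\pm2\theta$. A \emph{test section} is a smooth function
$f$ on $\Sigma$ minus the poles, such that $e^{\mp2\pi in_0\eta}f$ extends smoothly across
the pole $\sigma=\pm a$. Near a pole we always use this trivialization. Let $\mc S$ be the
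space of $\mc K$-invariant test sections. Functionals on $\mc S$ are extended to all test
sections by averaging over $\mc K$.

The function $\Phi(\sigma+n)$ is positive for $|\sigma|<a$, and it vanishes to order
$|n\mp n_0|$ at $\sigma=\pm a$. So $e_n=\Phi(\sigma+n)e^{2\pi in\eta}$ is an analytic section.
Near a pole, treat $z$ and $z^*$ as independent complex variables. The series \eqref{eq:tau}
converges normally on a small torus $|z|=|z^*|=\eps$, and hence inside it by the maximum
principle. Therefore $\tau_t=\tau(\,\cdot\,;t)$ belongs to $\mc S$ and is holomorphic in a
complex neighbourhood of $\Sigma$. At no point does it vanish for all $t$.

We use the following form of the connection formula \cite{Jim,ILT,ILP}:
\begin{equation}\label{eq:conn}
\tau(P;t)=\chi(P)\,\tau(SP;1-t),\qquad |\chi(P)|=1\qquad(P\in\Sigma).
\end{equation}
The statement $|\chi|=1$ is the product identity for connection constants on which
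\cite[Theorem 1]{GS} is based, restricted to unitary monodromy. The formula is known for
generic $P$. By the preceding paragraph it extends to all $P$, with $\chi$ analytic and
non-zero in local trivializations. Thus $\Gamma$ acts on $\mc S$ by
\begin{equation}
(Tf)(P)=e^{2\pi i\sigma^2}f(TP),\qquad (Sf)(P)=\chi(P)f(SP),
\end{equation}
and $S\tau_{1-t}=\tau_t$. At the pole $\sigma=a$ the multiplier of $T$ becomes
$e^{2\pi i(\sigma+n_0)^2}$. Inserting \eqref{eq:tau} in \eqref{eq:conn}, we get
\begin{equation}\label{eq:asym}
(1-t)^{2\theta^2}\tau_t=(Se_0)\,e^{-L\sigma'^2}+O(e^{-L/5}),\qquad t=1-e^{-L},
\end{equation}
uniformly in a complex neighbourhood of $\Sigma$ for $L\geq1$.

\begin{lemma}\label{lem:dense}
The sections $\tau_t$, $0<t<1$, span a dense subspace of $\mc S$.
\end{lemma}

\begin{proof}
Let $d\in\mc S'$ vanish on all $\tau_t$. Define distributions on $[-a,a]$ by
$\nu_n(\varphi)=d(\varphi(\sigma)e_n)$, and note that $\nu_{-n}$ is the reflection of $\nu_n$.
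Let $\omega$ be the sum of their images under the maps $\sigma\mapsto x=(\sigma+n)^2$. Let
$\beta_m(x)$ be the level $m$ coefficient of the generic block of weight $x$.

Then $t^{2\theta^2}d(\tau_t)$ is the Laplace transform, in the variable $-\log t$, of
$\sum_m(\beta_m\omega)(x-m)$. By normal convergence this sum has finite order and at most
exponential growth, so it vanishes. Since $\beta_0=1$, induction over unit intervals gives
$\omega=0$. Different values of $|n|$ have disjoint images, so all $\nu_n$ vanish.

Finally, the Fourier series in $\eta$ of a section in $\mc S$ converges in $C^\infty$. Its
$n$-th term vanishes at the poles at least to the same order as $e_n$, so it has the form
$\varphi(\sigma)e_n$ with $\varphi$ smooth. Hence $d=0$.
\end{proof}

The same Laplace transform argument shows that $F$ determines $\rho$ in \eqref{eq:F}.

\subsection{Orbits}

Let $O\subset\Sigma$ be the set of points with a finite orbit. It contains the cone points.
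In the variables $(y_1,y_2,y_3)=(2u,2v,2w+2uv)$ the equation of $\Sigma$ reads
\[
y_1^2+y_2^2+y_3^2-y_1y_2y_3=4\sin^2\pi a .
\]
The group $\Gamma$ acts through a subgroup of finite index in the group generated by the
permutations, the even sign changes and $y_3\mapsto y_1y_2-y_3$. Dubrovin and Mazzocco
\cite{DM} classified the finite orbits on these surfaces. For $0<a<\frac12$, and apart from
the triples with two zero entries, there are five of them, with
$a=\frac15,\frac14,\frac13,\frac13,\frac25$. So \emph{$O$ is finite, and it consists of the
cone points unless $a\in\{\frac15,\frac14,\frac13,\frac25\}$.}

\begin{lemma}\label{lem:orbits}
(i) Let $m\ge1$. A closed subset of $\Sigma$ that is invariant under $T^m$ and $T'^m$ and
contains a circle equals $\Sigma$. The same holds for a subset of $\Sigma\times\bar\Sigma$
that contains a product of two circles.

(ii) An infinite orbit in $\Sigma$ contains a point with $\sigma\notin\Q$. The orbit of a point
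outside $O$ under any subgroup of finite index is dense.
\end{lemma}

\begin{proof}
(i) Near $\eta=0$ a circle contains an arc along which $\sigma'$ passes monotonically through
$0$. As $n\to\infty$, the distance from any point of $\{\sigma'=0\}$ to the image of this arc
under $T'^{mn}$ tends to zero. The set $\{\sigma'=0\}$ contains the meridian $\eta=0$, and the
distance from any point of $\Sigma$ to its image under $T^{mn}$ tends to zero. Both limits
hold along the full sequence, so the argument also applies to products.

(ii) Suppose that $\sigma$ is rational on the whole orbit. Then $u$ and $v$ are algebraic, and
so is $w$. The maps \eqref{eq:TS} have integer coefficients, so the orbit lies in a number
field. A number field contains only finitely many numbers $\sin\pi\sigma$ with $\sigma\in\Q$,
so the orbit is finite. Thus an infinite orbit has a point with $\sigma\notin\Q$, and this
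point is not a pole. Its $T^m$-orbit is dense in a circle. By (i), its orbit under any normal
subgroup of finite index is dense, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:ideal}
For every $P\in\Sigma$, the functions $u^2\circ\gamma-u^2(\gamma P)$, $\gamma\in\Gamma$,
generate the ideal of germs vanishing at $P$, in the ring of smooth germs invariant under the
stabilizer of $P$ in $\mc K$.
\end{lemma}

\begin{proof}
We may move $P$ along its orbit, and so assume that it is not a pole. We use $u^2$ and
$v_n^2=A^2\sin^2\pi(\eta+2n\sigma)$ for $n=0,1$. If $\sigma=0$ and $2\eta\notin\Z$, then
$dv_0^2$ and $dv_1^2$ are independent. If $\sigma=0$ and $2\eta\in\Z$, then $P$ is a cone
point, the invariant germs are the even ones, and the three Hessians span the quadratic forms.
If $\sigma\ne0$, then $du^2\ne0$. In that case one of the derivatives $\partial_\eta v_n^2$ is
non-zero, unless $\sigma=\pm\frac14$ and $2\eta\in\Z$. At those points $v_0$ or $v_1$
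vanishes, and $S$ or $ST$ brings us back to $\sigma=0$.
\end{proof}

\section{Invariant distributions from crossing symmetric correlation functions}

A \emph{distribution} $D$ on $\Sigma\times\bar\Sigma$ will mean a continuous functional on the
completed tensor product of $\mc S$ and $\bar{\mc S}^*$. It defines a function
\begin{equation}\label{eq:ansatz}
F(t,\bar t)=D(\tau_t\otimes\bar\tau_{\bar t}^{\,*}).
\end{equation}
If $D$ is $\Gamma$-invariant, then $F$ is single-valued and crossing symmetric, as in
\cite[Theorem 1]{GS}. The ansatz of that paper, for unitary monodromies, is the case of
distributions carried by the diagonal. For example, by Parseval's identity $F^{RW}$
corresponds to the invariant distribution
\[
D^{RW}(f\otimes\bar f^*)=\frac14\int_\Sigma f\bar f^*\,d\sigma\,d\eta .
\]
We now prove a converse. Put $\Lambda=\{\lambda\ge0:\dist(\lambda,\Z)<a\}\cup\{2\theta\}$.

\begin{theorem}\label{thm:converse}
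Let $F$ be a unitary solution. Then $\rho$ is carried by $\Lambda\times\bar\Lambda$, and $F$
has the form \eqref{eq:ansatz} with a unique distribution $D$. This distribution is
$\Gamma$-invariant and has the following property:
\begin{itemize}
\item[\rm(M)] for each test section $f$ on $\Sigma\times\bar\Sigma$, the functional
$\varphi\mapsto D\big(\varphi(u^2,\bar u^2)f\big)$ is a finite measure.
\end{itemize}
\end{theorem}

\begin{proof}
Put $b_\lambda(L)=(1-t)^{2\theta^2}B_\lambda(t)>0$, where $t=1-e^{-L}$. Since
$t^{2\theta^2}B_\lambda(t)$ increases with $t$, crossing symmetry gives
\begin{equation}\label{eq:cone}
\int b_\lambda(L)\,\bar b_{\bar\lambda}(\bar L)\,d\rho\le F(\tfrac12,\tfrac12),
\qquad L,\bar L\ge1 .
\end{equation}

\emph{Fusion rules.} By \eqref{eq:cone} and Fatou's lemma, it is enough to show that
$b_\lambda(L)\to\infty$ as $L\to\infty$ for each $\lambda\notin\Lambda$.

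First let $\lambda=|\sigma+n|$ with $a<\sigma<\frac12$. For real $\eta$, the formulas
\eqref{eq:coord} define complex points $P$ at which $\sigma'$ is imaginary, with
$\sinh\pi|\sigma'|=|A\sin\pi\eta|$. Both $P$ and $SP$ lie in the domain of convergence of
\eqref{eq:tau}. So \eqref{eq:conn} continues to these points, through a complex neighbourhood
of the pole, with $\chi$ analytic and non-zero. Hence
\[
\Phi(\lambda)b_\lambda(L)=\int_0^1e^{-2\pi in\eta}\,\chi\,\Phi(\sigma')\,e^{L|\sigma'|^2}
\big(1+O(e^{-L/2})\big)\,d\eta .
\]
The function $|\sigma'|^2$ has a unique maximum at $\eta=\frac12$, which is positive and
non-degenerate, and $\Phi$ has no imaginary zeros. By Laplace's method $b_\lambda$ grows
exponentially.

Next let $\lambda=|a+n|$ with $j=|n-n_0|>0$. Then $B_\lambda(t)$ is a non-zero multiple of the
Taylor coefficient of $z^{2j}$, or of $z^{*2j}$, in $\tau_t$ at the pole $\sigma=a$. At the
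pole $\sigma'$ vanishes, its linear part is a non-zero multiple of $z-z^*$, and $Se_0\ne0$. By
\eqref{eq:asym}, $b_\lambda(L)$ is a polynomial of degree exactly $j$, up to $o(1)$. This
proves the first assertion.

\emph{Blocks as functionals.} For $\lambda=\sigma+n$ with $|\sigma|<a$, put
\[
m_\lambda(f)=\int_{-1/2}^{1/2}f(\sigma,\eta)\,\kappa_\lambda(\eta)\,d\eta,\qquad
\kappa_\lambda=\begin{cases}e^{-2\pi in\eta},&\sigma\ne0,\\
\mathsf P_n(\cos2\pi\eta)\,|\sin2\pi\eta|,&\sigma=0.\end{cases}
\]
By \eqref{eq:tau} and Lemma~\ref{lem:legendre}, $m_\lambda(\tau_t)=c_\lambda B_\lambda(t)$ with
$c_\lambda>0$. Set $\ell_\lambda=m_\lambda/c_\lambda$. Since $\Phi(2\theta)\ne0$, these
functionals stay bounded as $\lambda\to2\theta$. Their limit $\ell_{2\theta}$ is a multiple of
the evaluation at a pole. We claim that for some $M$ and $C$,
\begin{equation}\label{eq:key}
|\ell_\lambda(f)|\le C\,\|f\|_{C^M}\,I(\lambda),\qquad
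I(\lambda)=\int_1^\infty b_\lambda(L)\frac{dL}{L^2},\qquad\lambda\in\Lambda .
\end{equation}

Near $\lambda=2\theta$ this is clear, because $B_\lambda(t)\ge t^{\lambda^2-2\theta^2}$.
Elsewhere,
\begin{equation}\label{eq:upper}
|m_\lambda(f)|\le C\|f\|_{C^M}\,r^2(1+\lambda)^{-4},\qquad r=r(\sigma).
\end{equation}
For $\sigma\neq0$ this follows by integration by parts. Near a pole $f$ is even in $z$, so its
$\eta$-derivatives are $O(r^2)$, and the only mode that is constant in the trivialization
corresponds to $\lambda$ near $2\theta$. For $\sigma=0$ it is the decay of the Legendre
coefficients of a smooth function of $\cos2\pi\eta$.

For a lower bound on $I(\lambda)$ we apply $m_\lambda$ to \eqref{eq:asym}. On
$|\eta|\le\frac12$, the quantity $|\sigma'|$ is comparable to $r|\eta|$. The section $Se_0$ is
uniformly Lipschitz in $\eta$ and has modulus $\Phi(0)$ at $\eta=0$. Both $e^{-2\pi in\eta}$
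and $\mathsf P_n(\cos2\pi\eta)$ equal $1+O((1+\lambda)|\eta|)$. So for $r^2L\ge1$ the Gaussian
integral has a main term comparable to $(r^2L)^{-1/2}$ if $\sigma\ne0$, and to $(r^2L)^{-1}$ if
$\sigma=0$. Its relative error is $O\big((1+\lambda)(r^2L)^{-1/2}\big)$. For a large constant
$C$ it follows that
\[
c_\lambda b_\lambda(L)\ge\frac1{Cr^2L}\qquad\text{whenever}\quad r^2L\ge C(1+\lambda)^2 .
\]
Integrating over this range of $L$ gives $c_\lambda I(\lambda)\ge r^2(1+\lambda)^{-4}/(2C^3)$.
Together with \eqref{eq:upper}, this proves \eqref{eq:key}.

\emph{The distribution.} By \eqref{eq:cone}, the function $I(\lambda)\bar I(\bar\lambda)$ is
$\rho$-integrable. So by \eqref{eq:key} the integral
\[
D=\int\ell_\lambda\otimes\bar\ell_{\bar\lambda}^{\,*}\;d\rho
\]
converges absolutely in the dual of $C^{2M}$, and it satisfies \eqref{eq:ansatz}. Property (M)
holds because $\ell_\lambda(\varphi(u^2)f)=\varphi(\sin^2\pi\lambda)\ell_\lambda(f)$. We have
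$\ell_\lambda\circ T=e^{2\pi i\lambda^2}\ell_\lambda$, so $D$ is $T$-invariant because the
spins are integers. The crossing equation says that $D$ and $D\circ S$ agree on all products
$\tau_t\otimes\bar\tau_{\bar t}^{\,*}$. Lemma~\ref{lem:dense} gives $D\circ S=D$, and also the
uniqueness of $D$.
\end{proof}

The second sphere is needed even for scalars. The energy operator of one of two decoupled
Ising models has $h=\bar h=\frac12$ and $F=|1-t+t^2|^2/|t(1-t)|^2$. It exchanges
$(\lambda,\bar\lambda)=(\sqrt2,0)$, whereas a distribution on the diagonal only produces pairs
with $\bar\lambda\equiv\pm\lambda$ modulo $\Z$.

\section{Classification of invariant distributions}

\subsection{Vanishing near a pole}

The group $\Gamma_0$ generated by $T$ and $T'$ fixes the pole $\sigma=a$. There $T$ acts by
$z\mapsto e^{2\pi i\sigma}z$, with $\sigma=a-\kappa|z|^2+O(|z|^4)$ and $\kappa>0$. In the
coordinates $(v,w)$, and with $u=\sin\pi a$, the linear parts are
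\begin{equation}\label{eq:linear}
dT=\begin{pmatrix}1-2u^2&2u\\-2u(1-u^2)&1-2u^2\end{pmatrix},\qquad
dT'=\begin{pmatrix}1&0\\2u&1\end{pmatrix},\qquad \tr(dT\,dT'^2)=2+4u^2 .
\end{equation}
The unipotent matrix $dT'$ does not commute with its conjugate by $dT$. So the linear parts
generate a Zariski dense subgroup of $SL(2,\R)$.

Consider now a product of $d=1$ or $d=2$ spheres, with parameters $a_j$ and coordinates $z_j$
at these poles. Let $\Gamma_0$ act on generalized functions by
$E\mapsto\mu_\gamma\cdot(E\circ\gamma)$, with smooth multipliers of modulus one and
$\mu_T=\exp\big(i\sum_jq_j(|z_j|^2)\big)$. Write $E_\eps(z)=E(\eps z)$. We say that $E$, defined
where all $z_j\ne0$, is \emph{moderate} if for some $M$ we have $E_\eps=O(\eps^{-M})$ in
$C^{-M}$ on compact subsets of $(\C\setminus0)^d$. Here $C^{-M}$ is the dual of $C^M$. Every
distribution near the origin is moderate.

\begin{lemma}\label{lem:local}
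Suppose that $E$ is moderate, and that a normal subgroup of finite index in $\Gamma_0$
multiplies $E$ by constants of modulus one.

(i) If $q_j'(0)\ne0$ for all $j$, then $E$ vanishes on a non-empty open set.

(ii) If $d=1$ and all $\mu_\gamma=1$, then $dE$ vanishes on a non-empty open set.
\end{lemma}

\begin{proof}
The subgroup contains all $\gamma T^n\gamma^{-1}$ with $\gamma\in\Gamma_0$ and $n\in m\Z$, for
some $m\geq1$. We rescale the action by $\eps$ and ignore constant factors of modulus one.
Convergence of operators will mean $C^\infty$ convergence, on compact sets, of the underlying
maps and multipliers. As $\eps\to0$, a fixed $\gamma$ tends to its linear part. The rescaled
$T^n$ is the rotation by the angles $2\pi na_j$, composed with $\exp\big(n\eps^2(W+o(1))\big)$,
where
\begin{equation}\label{eq:W}
W=\sum_j|z_j|^2\big(-2\pi\kappa_j\,\partial_{\arg z_j}+iq_j'(0)\big).
\end{equation}

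\emph{Step 1: the Lie algebra.} Let $\mathfrak l_1$ be the real span of the conjugates of $W$
by the linear parts, and let $\mathfrak l_{p+1}=[\mathfrak l_1,\mathfrak l_p]$. In each factor,
$W$ is the Hamiltonian field of a quartic form plus, in case (i), the multiplication by $i$
times a non-zero quadratic form.

The spaces $\Sym^4$ and $\Sym^2$ of such forms are inequivalent irreducible representations of
$\Gamma_0$. If $d=2$ and $a_1\ne a_2$, the four representations that occur are pairwise
inequivalent, by the trace in \eqref{eq:linear}. Also the Poisson brackets
$\{\Sym^4,\Sym^{2p}\}$ span $\Sym^{2p+2}$. Therefore $\mathfrak l_p$ contains the Hamiltonian
fields of all forms of degree $2p+2$. In case (i) it also contains the multiplications by
$i\sum_jq_j'(0)K_j(z_j)$, with forms $K_j$ of degree $2p$. For $d=2$, the forms in the two
factors are independent if $a_1\ne a_2$, and they are equal if $a_1=a_2$.

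Let $\Omega=\C\setminus0$ if $d=1$, and $\Omega=\{\operatorname{Im}z_1^*z_2>0\}$ if $d=2$. At
each point of $\Omega$, every $\mathfrak l_p$ spans all first order operators in case (i), and
all vector fields in case (ii). For $d=2$, choose real linear coordinates with $z_1=(1,0)$ and
$z_2=(0,1)$. Then it suffices to use the Hamiltonians $x^{2p+2}$, $x^{2p+1}y$, $xy^{2p+1}$,
$y^{2p+2}$ and the form $K=x^{2p}$.

Fix a ball $U$ with closure in $\Omega$. Let $\mc N(\eps)$ be the $C^{-M-2}(U)$ norm of
$E_\eps$ in case (i), and of $dE_\eps$ in case (ii).

\emph{Step 2: a doubling inequality.} The flows of the conjugates of $W$ are complete. By
Step~1, the orbits of the group they generate are open in $\Omega$. As $\Omega$ is connected,
it lies in one orbit. So the closure of $U$ is covered by finitely many open sets, each of
which is mapped into a compact subset of $\frac12U$ by a finite product of these flows.

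Each flow $\exp(sW)$ is a limit of rescaled powers $T^n$, along the full family $\eps\to0$.
Indeed, for every $\delta>0$ the integers $n\in m\Z$ with all $\dist(na_j,\Z)<\delta$ have
bounded gaps. So we can choose $n(\eps)$ with $n\eps^2\to s$ and $na_j\to0$ modulo $1$. Thus
for all small $\eps$ the same open sets are mapped into $\frac12U$ by symmetries of $E_\eps$,
with uniformly bounded derivatives. Since $E_\eps(z)=E_{\eps/2}(2z)$, a partition of unity
gives
\begin{equation}\label{eq:double}
\mc N(\eps)\le C_0\,\mc N(\eps/2),\qquad 0<\eps\le\eps_0 .
\end{equation}

\emph{Step 3: fast decay along a sequence.} By Dirichlet's theorem, there are arbitrarily large
$n\in m\Z$ with $\dist(na_j,\Z)=O(n^{-1/2})$ for all $j$. For these $n$, put $\eps=n^{-5/8}$
and $\delta=n\eps^2=\eps^{2/5}$. The rotation angles are then $o(\delta)$.

Say that a sequence of operators has type $(\delta^p,Q)$ if its maps and multipliers are
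$\mathrm{id}+\delta^pX_n$ and $1+\delta^pf_n$, where $Q_n=X_n\cdot\nabla+f_n$ tends to $Q$. The
rescaled $\gamma T^n\gamma^{-1}$ has type $\delta$, with the corresponding conjugate of $W$ as
its limit. By Taylor's formula, the group commutator of sequences of types $(\delta^p,Q)$ and
$(\delta^{p'},Q')$ has type $(\delta^{p+p'},[Q,Q'])$. Commutators fix $E_\eps$ exactly, since
the constants cancel.

Hence for $p\ge2$ the space $\mathfrak l_p$ is spanned by finitely many $Q$, each of which is
the limit for a sequence of type $(\delta^p,Q)$ fixing $E_\eps$. We expand the invariance to
second order, which costs two derivatives, and obtain
\[
\|Q_nE_\eps\|_{C^{-M-2}(U)}\le C_p\,\delta^p\eps^{-M}.
\]
By Step~1, for large $n$ the identity operator in case (i), or each partial derivative in case
(ii), is a combination of these $Q_n$ with coefficients bounded in $C^{M+2}(U)$. So along our
sequence
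\begin{equation}\label{eq:flat}
\mc N(\eps)\le C_p'\,\eps^{2p/5-M}\qquad\text{for every }p .
\end{equation}

Choose $l$ with $\eps'=2^l\eps\in(\eps_0/2,\eps_0]$. By \eqref{eq:double},
$\mc N(\eps')\le(\eps_0/\eps)^{\log_2C_0}\mc N(\eps)$, where we may assume $C_0\geq1$. The
constant $C_0$ does not depend on $p$, so \eqref{eq:flat} shows that $\mc N(\eps')\to0$. If
$\eps_1$ is a limit point of the numbers $\eps'$, then $E$, respectively $dE$, vanishes on
$\eps_1U$.
\end{proof}

\subsection{Closed invariant subsets}

\begin{lemma}\label{lem:support}
Let $Z$ be a proper closed subset of $\Sigma\times\bar\Sigma$, invariant under $\Gamma$ and
$\mc K\times\mc K$. If $(P,Q)\in Z$ with $P\notin O$ and $Q\notin\bar O$, then $a=\bar a$ and
$Q\in\mc KP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orbits}(i), $Z$ contains no product of two circles. So at any point of $Z$
where neither component is a pole, the two values of $\sigma$ and the number $1$ are rationally
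dependent, by Kronecker's theorem. The same holds for $\sigma'$.

Write $P=(\sigma_1,\eta_1)$ and $Q=(\sigma_2,\eta_2)$. By Lemma~\ref{lem:orbits}(ii) we may
assume that $\sigma_1\notin\Q$. Then $\sigma_2\in b\sigma_1+\Q$ for some $b\in\Q$. The closure
of the $T$-orbit of $(P,Q)$ contains the curve
\[
P_s=(\sigma_1,\eta_1+s),\qquad Q_s=(\sigma_2,\eta_2+bs),\qquad s\in\R .
\]
Put $A_1=A(\sigma_1)$ and $A_2=\bar A(\sigma_2)$. The two values of $\pi\sigma'$ along this
curve are
\[
\varphi_1(s)=\arcsin\big(A_1\sin\pi(\eta_1+s)\big),\qquad
\varphi_2(s)=\arcsin\big(A_2\sin\pi(\eta_2+bs)\big).
\]
Neither $SP_s$ nor $SQ_s$ is a pole, because $P_s$ and $Q_s$ are not cone points. So for each
$s$ the numbers $\varphi_1,\varphi_2,\pi$ satisfy a rational relation. There are countably many
such relations and the functions are analytic, so one relation holds identically.

Suppose that $b=0$. Then $\varphi_2$ is constant and $\varphi_1$ is not, so both $\sigma(Q)$
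and $\sigma'(Q)$ are rational. Thus $Q$ is fixed by $T^m$ and $T'^m$ for some $m$.
Lemma~\ref{lem:orbits}(i) gives $\Sigma\times\{Q\}\subset Z$. As the orbit of $Q$ is dense, $Z$
is not proper, a contradiction.

So $b\ne0$. Both functions are non-constant and periodic with mean zero, and hence they are
proportional. Comparing zeros, we find that $|b|=1$ and that the two sines agree up to sign.
Then $\arcsin(A_2x)=\varrho\arcsin(A_1x)$ for some $\varrho>0$. The linear and cubic terms give
$\varrho=1$ and $A_1=A_2$. In particular $|\sigma'(P_s)|=|\sigma'(Q_s)|$ for all $s$.

Choose $s$ with $\sigma'(P_s)\notin\Q$. The points $P_s$ and $Q_s$ have infinite orbits, so the
last conclusion applies to the pair $(SP_s,SQ_s)$ and gives $|\sigma_1|=|\sigma_2|$. Since
$A^2=1-\cos^2\pi a/\cos^2\pi\sigma$, the equality $A_1=A_2$ now gives $a=\bar a$. Using $\mc K$
we may take $\sigma_2=\sigma_1$. Then $b=1$ and $\eta_2\equiv\eta_1$ modulo $1$.
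\end{proof}

\subsection{The unitary solutions}

\begin{theorem}\label{thm:main}
Let $4\theta,4\bar\theta\notin\Z$. Every $\Gamma$-invariant distribution with property {\rm(M)}
is a multiple of $D^{RW}$ plus a linear combination of evaluations at points of the finite set
$O\times\bar O$. Consequently, every unitary solution has the form
\begin{equation}\label{eq:main}
F(t,\bar t)=\alpha F^{RW}(t,\bar t)
+\sum_{P\in O,\ Q\in\bar O}\alpha_{PQ}\,\tau(P;t)\,\bar\tau(Q;\bar t)^*,\qquad\alpha\ge0 .
\end{equation}
The Runkel-Watts term is absent unless $\theta=\bar\theta$. The finite sum is itself a unitary
solution.
\end{theorem}

\begin{proof}
We first note a consequence of (M). Suppose that a smooth function $\varphi(u^2,\bar u^2)$
vanishes on the support of $D$ inside some open set. Then a power of $\varphi$ annihilates $D$
there. A measure annihilated by a power of $\varphi$ is annihilated by $\varphi$, so
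$\varphi D=0$ on that set. By invariance, the same holds for the functions
$\varphi\circ\gamma$.

Using the invariant area, we regard $D$ as a generalized function near the pair of poles. The
multiplier of $T$ in each factor is $e^{\pm2\pi i(\sigma+n_0)^2}$, so $q_j'(0)$ is a non-zero
multiple of $\theta$ or $\bar\theta$. By Lemma~\ref{lem:local}(i), the support of $D$ is a proper
subset. By Lemma~\ref{lem:support}, it lies in the union of $O\times\bar\Sigma$,
$\Sigma\times\bar O$ and, if $a=\bar a$, the set $\Delta=\{(P,Q):Q\in\mc KP\}$.

\emph{The diagonal part.} Let $a=\bar a$. On $(\Sigma\setminus O)^2$ the functions
$(u^2-\bar u^2)\circ\gamma$ annihilate $D$. By Lemma~\ref{lem:ideal} they generate the ideal of
$\Delta$. So on this set $D(f\otimes\bar f^*)=E(f\bar f^*)$, with an invariant distribution $E$
on $\Sigma\setminus O$. It is moderate at the pole, as one sees by taking for $\bar f$ a
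rescaled cut-off function. Its multipliers are the ratios of the multipliers of the two
sectors.

If $\theta\ne\bar\theta$, then $n_0\ne\bar n_0$, and $(\sigma+n_0)^2-(\sigma+\bar n_0)^2$ has
non-zero derivative. By Lemma~\ref{lem:local}(i), $E$ vanishes on an open set. It then vanishes
everywhere, since all orbits in $\Sigma\setminus O$ are dense. If $\theta=\bar\theta$, the
multipliers are trivial, and Lemma~\ref{lem:local}(ii) gives $dE=0$ in the same way. So $E$ is
constant. After subtracting a multiple $\alpha D^{RW}$, which is invariant and satisfies (M),
we may assume that $D$ is supported on $(O\times\bar\Sigma)\cup(\Sigma\times\bar O)$.

\emph{The mixed part.} Let $P\in O$. Near $\{P\}\times(\bar\Sigma\setminus\bar O)$, the
functions of Lemma~\ref{lem:ideal} annihilate $D$. So there $D$ is the evaluation at $P$ times
a distribution $E_P$ on $\bar\Sigma\setminus\bar O$, which is moderate at the pole. The subgroup
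fixing $O$ pointwise is normal of finite index, and it multiplies $E_P$ by constants of modulus
one. By Lemma~\ref{lem:local}(i) and Lemma~\ref{lem:orbits}(ii), $E_P=0$. The same argument
applies with the two sectors exchanged.

\emph{The finite part.} Now $D$ is supported on $O\times\bar O$. By Lemma~\ref{lem:ideal},
applied in both factors, it is a linear combination of evaluations. With
Theorem~\ref{thm:converse} this gives \eqref{eq:main}.

Finally, test $D$ on sections $\varphi(\sigma)e_n\otimes(\bar\varphi(\bar\sigma)\bar e_{\bar n})^*$.
We see that $\rho=\alpha\rho^{RW}$ outside countably many lines on which $\lambda$ or
$\bar\lambda$ is constant. These lines have $\rho^{RW}$-measure zero. So $\alpha\ge0$ and
$\rho-\alpha\rho^{RW}\ge0$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $h=\bar h$, and suppose that none of the numbers $4h$, $6\sqrt h$, $8\sqrt h$, $10\sqrt h$
is an integer. Then the unitary solutions are exactly the sums of \eqref{eq:intro} and
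$\beta'|t(1-t)|^{-4h}$, with $\alpha,\beta,\beta'\ge0$. The spins are all even if and only if
$\beta'=0$.
\end{corollary}

\begin{proof}
The set $O$ consists of the cone points. By Lemma~\ref{lem:legendre} and \eqref{eq:conn}, their
tau functions are multiples of $(t(1-t))^{-2h}$ times $1$, $t^{4h}$ or $(1-t)^{4h}$. These three
functions are linearly independent. Since $4h\notin\Z$, invariance under $T$ and $T'$ removes
the off-diagonal terms of \eqref{eq:main}. By crossing symmetry, the rest of the finite sum is
\[
|t(1-t)|^{-4h}\big(\beta_0+\beta|t|^{8h}+\beta|1-t|^{8h}\big).
\]
The middle term is a single block with $\lambda=\bar\lambda=2\theta$. By \eqref{eq:legendre}, the
other two terms give the pair of integers $(k,\bar k)$ the mass
$x_k^2x_{\bar k}^2\big(\beta_0+(-1)^{k+\bar k}\beta\big)$. So positivity means
$\beta_0\ge\beta\ge0$, and the spins are even exactly when $\beta_0=\beta$.
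\end{proof}

For these weights, $F^{RW}$ is thus the only solution with a spinless spectrum, up to scale.
Likewise, the free boson is the only solution with even spins and a discrete spectrum.

\section{Mixed correlation functions}

Consider real scalar fields whose momenta $\theta_1,\dots,\theta_N>0$ are algebraically
independent over $\Q$. Let $\psi^{ij}$ solve \eqref{eq:ward} with $(j-1)\theta^2$ replaced, in
the equation for $L_n$, by $n\theta_j^2-\theta_i^2$. The block for the fields $i,j,k,l$ placed
at $0,t,1,\infty$ is
$t^{\lambda^2-\theta_i^2-\theta_j^2}\sum_m\langle\psi^{lk}_m,\psi^{ij}_m\rangle t^m$.

A \emph{unitary system} is a positive semidefinite matrix of measures $\rho_{ij,kl}$, indexed
by ordered pairs. The measures are carried by the pairs $(\lambda,\bar\lambda)$ of integer spin
for which the blocks exist, and they are multiplied by $(-1)^{\rm spin}$ when $i$ and $j$ are
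exchanged. The correlators $F_{ijkl}=\int B_\lambda B_{\bar\lambda}\,d\rho_{ij,lk}$ must
converge and satisfy $F_{ijkl}(t,\bar t)=F_{kjil}(1-t,1-\bar t)$.

\begin{theorem}\label{thm:mixed}
In a unitary system, each $F_{ijkl}$ is a multiple of the Runkel-Watts correlator plus a linear
combination of free field correlators
$|t|^{4\vartheta_0\vartheta_t}|1-t|^{4\vartheta_t\vartheta_1}$. Here
$(\vartheta_0,\vartheta_t,\vartheta_1,\vartheta_\infty)=(\pm\theta_i,\pm\theta_j,\pm\theta_k,\pm\theta_l)$
runs over the choices of signs with total charge zero.
\end{theorem}

We use the following facts from \cite[Sections 4 and 5]{GS}. Put
$\Phi_{ij}(\lambda)=\prod_{\pm,\pm}g(\lambda\pm\theta_i\pm\theta_j)/g(2\lambda)$. Let
$\Lambda_{ij}$ be the set where $\prod_{\pm,\pm}\sin\pi(\lambda\pm\theta_i\pm\theta_j)<0$. The
moduli space $X$ of $SU(2)$ connections has coordinates $\eta\in\R/\Z$ and $\sigma$, which runs
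over the closure of the interval $\Lambda_{ij}\cap\Lambda_{kl}\cap(0,\frac12)$. In these
coordinates,
\begin{equation}\label{eq:taugen}
\tau=\sum_n\pm\,e^{2\pi in\eta}\,|\Phi_{ij}\Phi_{kl}|^{1/2}(\sigma+n)\,B_{\sigma+n}(t),\qquad
p_{1t}=y(\sigma)+Y(\sigma)\cos2\pi\eta ,
\end{equation}
with signs depending only on $n$. The amplitude $Y$ does not vanish inside the interval. Its
square has a simple zero at an end that is a regular point of $X$, and a double zero at an end
that is a reducible connection. The connection formula \eqref{eq:conn} holds with $|\chi|=1$.
We write $(\sigma',\eta')$ for the coordinates of the crossed channel.

The Runkel-Watts measure is $|\Phi_{ij}\Phi_{kl}|\,d\lambda$ on the diagonal over
$\Lambda_{ij}\cap\Lambda_{kl}$. Multiplying it by a bounded even function $f(\lambda)$ gives the
correlator $\langle\tau_{\bar t},M_f\tau_t\rangle_{L^2(X)}$, where $M_f$ multiplies the $n$-th
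Fourier mode by $f(\sigma+n)$. We shall use two elementary remarks.
\begin{itemize}
\item[(a)] If $M_f$ commutes with the multiplication by a function whose first Fourier
coefficient in $\eta$ is almost everywhere non-zero, then $f(\sigma+n)$ does not depend on $n$.
\item[(b)] A function of $\sigma$ that is also a function of $\sigma'$ is constant. Indeed,
$(\sigma,\sigma')$ are local coordinates on the connected open set $0<\eta<\frac12$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
The correlators $F_{iiii}$ are given by Corollary~\ref{cor:generic}. So $\rho_{ii,ii}$ is a
multiple of $\rho^{RW}$, plus an atom at $(2\theta_i,2\theta_i)$, plus atoms at pairs of
integers with masses $O(x_k(\theta_i)^2x_{\bar k}(\theta_i)^2)$.

\emph{The correlator $F_{iijj}$, $i\ne j$.} We first adapt Sections~\ref{sec:blocks} and
\ref{sec:sections}. In \eqref{eq:fred} the matrix $H$ is now built from $\theta_j$ and
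$\tilde H$ from $\theta_i$. The proof of Lemma~\ref{lem:legendre} gives \eqref{eq:legendre} with
$x_k^2$ replaced by $(\pm1)^kx_k(\theta_i)x_k(\theta_j)$.

The space $X$ has two cone points, at $\sigma=0$ and $\eta=0,\frac12$, where the local double
cover has coordinates $(\sigma,\eta)$. They are the two ends of the range of $\sigma'$, namely
$\sigma'=\dist(\theta_i\pm\theta_j,\Z)$. There the double cover also has the coordinate
$|Y'|^{1/2}e^{\pi i\eta'}$, with $Y'$ the amplitude of the crossed channel. At the non-zero end
of the range of $\sigma$, a coordinate is $Ye^{2\pi i\eta}$. At each of these three ends, the
$n$-th term of the corresponding series \eqref{eq:taugen} vanishes to the same order as the
monomial with the same Fourier mode, after a shift of $n$ by a constant. So, as in
Section~\ref{sec:sections}, the $\tau_t$ are smooth sections, they span a dense subspace, and
the continuation around $t=1$ acts on them by the twist $T':\eta'\mapsto\eta'+2\sigma'$ with a
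multiplier of modulus one.

Apply the Cauchy-Schwarz inequality to $\rho_{ii,jj}$. It shows that $F_{iijj}$ has the form
\eqref{eq:ansatz} with $D=M_f+D_1$, where $f$ is bounded. The part $D_1$ is a double Legendre
series on $\{\sigma=\bar\sigma=0\}$ with coefficients of polynomial growth. It is therefore a
distribution, and it is annihilated by $p_{0t}-2$ in either variable.

In the crossed channel $F_{iijj}$ has a positive expansion with integer spins. So it is
unchanged by the continuation around $t=\bar t=1$, and by density $D$ is $T'$-invariant. The
variation of $D_1$ under $T'$ is then a bounded operator on $L^2(X)$. Its kernel is supported on
the square of a closed null set, so it vanishes. Thus $M_f$ and $D_1$ are separately invariant.

On $\{\sigma=0\}$ the function $\sigma'$ is injective. Hence both components of a point in the
support of $D_1$ are fixed by $T'$. Since $0<\sigma'<\frac12$, they are cone points. There $T'$
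is an irrational rotation, so the Hessians of the functions $p_{0t}\circ T'^n$ span the
quadratic forms. It follows that $D_1$ is a combination of evaluations. The tau functions of
the cone points are $t^{-2\theta_i^2}(1-t)^{\pm2\theta_i\theta_j}$. As
$4\theta_i\theta_j\notin\Z$, only the two diagonal terms are invariant.

The operator $M_f$ commutes with $T'$ and $p_{0t}$, hence with $p_{0t}\circ T'^{\pm1}$. One of
these two functions equals $\mathrm{const}-p_{0t}-p_{1t}p_{01}$; see \cite{CL}. In the present
case $p_{01}=y-Y\cos2\pi(\eta-\sigma)$, with
$y=2\cos2\pi\theta_i\cos2\pi\theta_j/\cos^2\pi\sigma$. So the first Fourier coefficient of
$p_{1t}p_{01}$ is $\frac12yY(1-e^{-2\pi i\sigma})\neq0$. By (a), $M_f$ is the multiplication by
a function of $\sigma$. Being $T'$-invariant, it is also a function of $\sigma'$, so it is
constant by (b).

This proves the theorem for $F_{iijj}$, and by crossing for $F_{jiij}$. Therefore
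$\rho_{ji,ji}$ is a multiple of the Runkel-Watts measure plus atoms at
$\lambda=\bar\lambda=|\theta_i\pm\theta_j|$. It contains only scalars, so it is also the measure
of $F_{jiji}$, for which the blocks at these two atoms are free field correlators.

\emph{The other correlators.} If the four indices cannot be grouped into equal pairs, then
$\rho_{ij,ij}$ and $\rho_{kl,kl}$ have no common atom. The same is true in the crossed channel.
By the Cauchy-Schwarz inequality, the two expansions of $F_{ijkl}$ are given by bounded
operators $M_f$ and $M'_{f'}$ on $L^2(X)$, the second one referring to $(\sigma',\eta')$.

The sections $\tau_t$ span a dense subspace of $L^2(X)$, by the Laplace transform argument of
Lemma~\ref{lem:dense}. The absolute convergence needed there holds because each term of
\eqref{eq:taugen}, at each level, is bounded by the geometric mean of the corresponding terms
for $ijji$ and $lkkl$. So the crossing equation gives $M_f=M'_{f'}$. This operator commutes with
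both $p_{0t}$ and $p_{1t}$. By (a) it is the multiplication by a function of $\sigma$ and also by
a function of $\sigma'$. By (b) it is constant.
\end{proof}

\section{Conclusions}

For unitary solutions, the sufficient condition for crossing symmetry found in \cite{GS} is
also necessary once the two chiral sectors are given independent monodromies. The braid group
then leaves only the Runkel-Watts correlator and finitely many products of tau functions with
finite orbits. Our results fall short of a classification for all external weights, and the
following problems remain.

\begin{enumerate}
\item The weights $h=k^2/16$ are not covered. For even $k$ the external field is degenerate, and
its differential equation makes the problem finite-dimensional. For odd $k$ the group acts
linearly on a torus, and the twisting term in \eqref{eq:W} has no analogue. We do not know
whether, at $h=1/16$, the Ashkin-Teller and Runkel-Watts correlators generate all unitary
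solutions in a suitable sense.

\item At the exceptional weights, such as $4h\in\Z$ or
$a\in\{\frac15,\frac14,\frac13,\frac25\}$, Theorem~\ref{thm:main} reduces the problem to an
explicit space of finite dimension. We have not determined the cone of positive solutions in
that space.

\item Theorem~\ref{thm:mixed} concerns scalars with generic dimensions. We have not treated
mixed correlators with spin or with resonant dimensions.
\end{enumerate}

\end{document}
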